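\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\centerline{\bf Algebraic Curves of Nonconstant Energy for}
\centerline{\bf Real Periodic 2D Schr\"odinger Operators}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}. {\it Grinevich, Mironov and Novikov conjectured in 2010 that the Bloch-Floquet manifold of a self-adjoint periodic 2D Schr\"odinger operator can contain an algebraic curve only as an energy level, unless the coefficients reduce to functions of one variable. We prove that {\bf this Conjecture is false even without magnetic field}. For every $g\ge0$ we construct arbitrarily small real-analytic nonseparable potentials whose Bloch-Floquet manifold contains a curve of genus $2g$ with nonconstant energy. For $g=0$ the curve is a noncircular ellipse along which the dispersion law is exactly the free one. Generically the Bloch function on this ellipse has infinitely many poles, so it is not a Baker-Akhiezer function.}

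\vspace{1cm}

{\bf 1. Bloch-Floquet Manifolds and the Conjecture. The new potentials.}

Let $H=-\Delta+V(x,y)$, where $V$ is real, smooth and $2\pi$-periodic in both variables. We write $z=(x,y)$, and $k^2=k_1^2+k_2^2$ for $k\in\mathbb C^2$. A Bloch function is a nonzero solution of $H\psi=\lambda\psi$ of the form $\psi=e^{ik\cdot z}u(z)$ with $u$ periodic. Its multipliers are $\mu_j=e^{2\pi ik_j}$. The Bloch-Floquet manifold $W$ consists of all points $(\mu_1,\mu_2,\lambda,[\psi])$, where $[\psi]$ denotes $\psi$ up to a constant factor.

The theory started in \cite{M,DKN} studies operators for which one level $\lambda=const$ in $W$ is an algebraic curve. Many real potentials have this property \cite{VN,TT,IKN}. In the opposite direction, Feldman, Kn\"orrer and Trubowitz \cite{FKT} proved that if the whole surface is algebraic, then a real potential is separable: $V=V_1(x')+V_2(y')$ in orthonormal coordinates.

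Grinevich, Mironov and Novikov \cite{GMN1} found algebraic curves of nonconstant energy for non-self-adjoint operators, using stationary solutions of their $(2+1)$-system. The self-adjoint stationary solutions are trivial \cite{GMN2}. They proposed the following strengthening of \cite{FKT}, with magnetic fields allowed, and repeated it in \cite{GMN2,GMN3}.

{\bf Conjecture} \cite{GMN1}. {\it Let $H$ be self-adjoint, with smooth periodic coefficients. If $W$ contains a Zariski open part of a nonsingular algebraic curve as a complex submanifold, then this curve is an energy level, or the coefficients of $H$ reduce to sums of functions of one variable.}

We know of no published proof or counterexample. Our main result is the following.

{\bf Theorem 1.} {\it Fix an integer $g\ge0$. For every sufficiently small real $\varepsilon\ne0$ there exist a real-valued, real-analytic, $2\pi$-periodic potential
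\begin{equation}\label{V}
\begin{split}
V={}&2\varepsilon(\cos x+\cos y)\\
&+2\varepsilon^2(\cos x-\cos y+2\cos x\cos y-\cos2x-\cos2y)+O(\varepsilon^3)
\end{split}
\end{equation}
and a connected nonsingular algebraic curve $\Gamma$ of genus $2g$ such that:

1. The complement of a finite set in $\Gamma$ is a complex submanifold of $W$.

2. The energy $\lambda$ is a meromorphic function on $\Gamma$ with exactly two poles, both of second order. The forms $dk_1,dk_2$ are Abelian differentials of the second kind with poles only at these points.

3. $V$ is not a sum of two functions of one variable in any linear coordinates.

For $g=0$ the potential is analytic in $\varepsilon$, the curve is a conic
$$k^2=\tfrac12+c\varepsilon^2+\alpha\varepsilon(k_1^2-k_2^2),\qquad \alpha=2+O(\varepsilon),\quad c=-4+O(\varepsilon),$$
with real $\alpha,c$, and $\lambda=k^2$ at all its points.}

{\bf Theorem 2.} {\it Let $g=0$. For all small $\varepsilon$ outside a countable set:

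1. $V$ is not a finite sum of functions each depending on one linear form in $x,y$.

2. The periodic factor $u$ of the Bloch function, normalized to have mean value $1$, has infinitely many poles on the conic.}

For a Baker-Akhiezer function, $u$ is meromorphic on the whole compact curve, and so is its mean value. Theorem 2 therefore shows that the algebro-geometric construction of \cite{GMN1} cannot produce this curve.

{\bf How can such a curve survive the perturbation?} It meets infinitely many resonances, and each is described by a $2\times2$ matrix. It is enough to make {\it one} off-diagonal entry vanish. For an ellipse, the symmetries then leave exactly one equation for each high Fourier coefficient of $V$. What remains is a fourfold resonance at the corner of the Brillouin zone. It gives four equations, which turn out to have a nondegenerate solution.

Several tools are borrowed. The description by isolated resonances comes from the theory of Fermi curves \cite{K,FKT2}. Resonances with one vanishing entry occur for the complex 1D potentials of Gasymov \cite{G}. Off-diagonal entries serve as nonlinear Fourier coefficients for the Hill operator in \cite{P}. We attach handles by the conformal map of Marchenko and Ostrovskii \cite{MO}. The closest examples known to us are the periodic potentials of Taimanov and Tsarev \cite{TT}, whose curve is a circle of constant energy (see the Remark in Section 3).

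\vspace{1cm}

{\bf 2. The Spectral Data.}

Consider the conic
\begin{equation}\label{conic}
\kappa^2=\tfrac12+c\varepsilon^2+\alpha\varepsilon(\kappa_1^2-\kappa_2^2),
\end{equation}
where $\varepsilon$ is small and $\alpha,c$ are bounded. It is parametrized by $t\in\mathbb C^*$:
$$\kappa_1=\frac{\rho_1}2\Big(t+\frac1{2t}\Big),\quad \kappa_2=\frac{\rho_2}{2i}\Big(t-\frac1{2t}\Big),\quad \rho_{1,2}=\sqrt{\frac{1+2c\varepsilon^2}{1\mp\alpha\varepsilon}}=1+O(\varepsilon).$$
The group $G$ of the four maps $t\mapsto\pm t,\ \pm1/(2t)$ changes the signs of $\kappa_1,\kappa_2$.

{\bf The handles.} Let $p$ map the upper half-plane conformally onto the upper half-plane with vertical slits of height $\ell>0$ at the points $\pm m/2$, $m=2,\dots,g+1$. Normalize it by $p(\zeta)=\zeta+Q/\zeta+O(\zeta^{-3})$. By reflection, $p$ extends to an odd holomorphic function outside the real segments $\pm[e_m^-,e_m^+]$, which we call gaps. On the two banks of $[e_m^-,e_m^+]$ its values are $m/2\pm i\,{\rm Im}\,p$, and $p(e_m^\pm)=m/2$.

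As $\ell\to0$, the gaps shrink to the points $\pm m/2$ by the Carath\'eodory kernel theorem. Hence $\sup|p(\zeta)-\zeta|\to0$ by the maximum principle. For $g=0$ we have $p(\zeta)=\zeta$ and $Q=0$. Put
\begin{equation}\label{data}
k=(p(\kappa_1),\kappa_2),\qquad \lambda=\kappa^2+2Q .
\end{equation}

Let $\varepsilon,\alpha,c$ be real, with $\alpha\varepsilon\neq0$, and let $E=\kappa_1^2$. The Schwarz-Christoffel formula gives
$$dp=\frac{\Pi(E)\,dE}{2Y},\qquad Y^2=E\prod_{m=2}^{g+1}\big(E-(e_m^-)^2\big)\big(E-(e_m^+)^2\big),$$
where $\Pi$ is a monic polynomial of degree $g$. The cut $\kappa_1$-plane is this hyperelliptic curve cut along $g$ ovals, and $p$ jumps by integers across them. So $\mu_1$ is single-valued on the curve.

Define $\Gamma$ as the double cover obtained by adjoining $\kappa_2$. Since $\kappa_2^2$ is linear in $E$ and vanishes near $E=1/2$, the cover has two branch points. Thus $\Gamma$ is connected, has genus $2g$, and has two infinite points $P_\pm$. The energy is linear in $E$, with slope $2\alpha\varepsilon/(1+\alpha\varepsilon)\ne0$. So these data satisfy item 2 of Theorem 1.

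{\bf The resonances.} From now on $\varepsilon,\alpha,c$ may be complex. For $b=(m,n)\in\mathbb Z^2$ put
$$D_b=(k+b)^2-\lambda,\qquad D_b^0=2\kappa\cdot b+b^2=\omega_b^-t+b^2+\frac{\omega_b^+}{2t},$$
where $\omega_b^\pm=\rho_1m\pm i\rho_2n$. We use this notation whenever $k=(\kappa_1+r,\kappa_2)$ and $\lambda=\kappa^2+2Q$, with numbers $r,Q$ such that $\nu=(1+|\kappa_1|)|r|+|Q|<1$. Then
\begin{equation}\label{D}
D_0=2\kappa_1r+r^2-2Q,\qquad |D_b-D_b^0|\le3\nu|b|\quad(b\ne0).
\end{equation}

Let $S=\{-1,0,1\}^2$. For $b\notin S$ the zeros of $D_b^0$ are
$$t_b=-\frac{b^2+\sqrt{(b^2)^2-2\omega_b^+\omega_b^-}}{2\omega_b^-},\qquad t_b'=\frac{\omega_b^+}{2\omega_b^-t_b},$$
and we put $J_b=\{0,b\}$. We also put
$$t_0=(1+i)/2,\qquad J_0=\{0,(-1,0),(0,-1),(-1,-1)\}.$$
At $\varepsilon=0$ the point $t_0$ is the corner $\kappa=(\frac12,\frac12)$. For $b=0$ and for $b\notin S$ let $U_b$ be the disc $|t-t_b|\le1/4$. Note that $U_{-b}=-U_b$ for $b\notin S$. Let $X$ be $\mathbb C^*$ with the interiors of all these discs and their $G$-images removed.

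{\bf Lemma 1.} {\it There is $\delta\in(0,1)$ with the following property. For small $\varepsilon$ the removed discs are pairwise disjoint, and for $\nu\le\delta/3$ we have
$$|D_q^0|\ge2\delta|q|,\qquad |D_q|\ge\delta|q|$$
in a neighbourhood of $X$ if $q\ne0$, and in a neighbourhood of $U_b$ if $q\notin J_b$.}

{\bf Proof.} At $\varepsilon=0$ we have $t_b=-(m+in)T(|b|)/|b|$, where $T(s)=(s+\sqrt{s^2-2})/2$. For $s\ge2$ we have $T'\ge1$ and $T/s>0.85$. Hence $|t_b|\ge1.7$ and $|t_b-t_{b'}|\ge0.85|b-b'|$.

The formula for $t_b$ makes sense for all real $b$ with $|b|\ge2$. Its gradient in $b$ differs from the gradient at $\varepsilon=0$ by $O(\varepsilon)$, uniformly in $b$. So for small $\varepsilon$
$$|t_b|\ge1.6,\qquad |t_b'|\le1/3,\qquad |t_b-t_{b'}|\ge3/4\quad(b\ne b').$$
The four images of $U_0$ lie in different quadrants of the annulus $0.45<|t|<1.1$. This proves disjointness.

For $q\notin S$ and $|t|\ge0.45$,
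$$|D_q^0|=|\omega_q^-|\,|t-t_q|\,|1-t_q'/t|\ge|q|\,|t-t_q|/8 .$$
Smaller $|t|$ are covered by the symmetry $t\mapsto1/(2t)$.

For $q\in S\setminus\{0\}$ and $\varepsilon=0$, the function $D_q^0$ has poles at $0,\infty$, and its zeros are among the points $(\pm1\pm i)/2$. It vanishes at $t_0$ only for the three nonzero vectors of $J_0$, with orders $1,1,2$. So the bound for these $q$ follows by continuity. The bound for $D_q$ follows from (\ref{D}). $\square$

\vspace{1cm}

{\bf 3. The Equations for the Potential and their Solution.}

Write $V=\sum v_be^{ib\cdot z}$ and $\|v\|=\sum|v_b|e^{|b|}$. This norm is submultiplicative under convolution, and $V$ is real-analytic when it is finite. We consider complex potentials of mean zero that are even in $x$:
$$v_0=0,\qquad v_{Rb}=v_b,\qquad R(m,n)=(-m,n).$$
The equation for a Bloch function is $D_bu_b+(v*u)_b=0$, $b\in\mathbb Z^2$.

Let $J\ni0$ be finite, let $|D_q|\ge\delta$ for $q\notin J$, and let $\|v\|\le\delta/2$. The equations with indices outside $J$ determine the corresponding $u_q$ uniquely, by a Neumann series, and $\|u\|<\infty$. The remaining equations are $M^Ju|_J=0$, where
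\begin{equation}\label{M}
M^J_{bb'}=D_b\delta_{bb'}+v_{b-b'}+\sum_{j\ge1}(-1)^j\sum_{q_1,\dots,q_j\notin J}\frac{v_{b-q_1}v_{q_1-q_2}\cdots v_{q_j-b'}}{D_{q_1}\cdots D_{q_j}} .
\end{equation}
So Bloch functions correspond to null vectors of $M^J$. The double sum is majorized term by term by $N_{b-b'}$, where
\begin{equation}\label{N}
N=\sum_{j\ge1}\delta^{-j}|v|^{*(j+1)},\qquad \|N\|\le2\|v\|^2/\delta .
\end{equation}

The following symmetries are read off from (\ref{M}). In the first three, $\lambda$ and $v$ are fixed.

(a) $M^J_{bb'}(k)=M^{RJ}_{Rb,Rb'}(Rk)$.

(b) $M^J_{bb'}(k)=M^{-J}_{-b',-b}(-k)$.

(c) $M^J_{bb'}(k)=M^{J+l}_{b+l,b'+l}(k-l)$ for $l\in\mathbb Z^2$.

(d) $\overline{M^J_{bb'}(k,\lambda;V)}=M^{-J}_{-b,-b'}(-\bar k,\bar\lambda;\overline V)$.

\noindent Combining (a) and (c), we get:

(e) For $b=(m,0)$, the change $k_1\mapsto-m-k_1$ interchanges the indices $0$ and $b$ in $M^{J_b}$.

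{\bf The unknowns.} We look for $V$ in the form
\begin{equation}\label{ansatz}
V=2\varepsilon(\cos x+\cos y)+\varepsilon^2\big(2d(\cos x-\cos y)+4w\cos x\cos y+h\big).
\end{equation}
Here $h$ lies in the Banach space $\mathcal T$ of $R$-invariant sequences of finite norm vanishing on $S$. The unknowns are $(\alpha,c,d,w,h)\in\mathbb C^4\times\mathcal T$, and they vary in a bounded set.

Call $b=(m,0)$, $2\le m\le g+1$, the {\it handle vectors}. At $t=t_b$ we have $\kappa_1=-m/2$. Fix discs around the points $\pm m/2$ so small that their preimages under $t\mapsto\kappa_1$ lie well inside the $G$-images of these $U_b$.

For the moment we replace $r(\zeta)=p(\zeta)-\zeta$ by an arbitrary element of the Banach space of bounded odd holomorphic functions outside the fixed discs, with the supremum norm. We put $Q=\lim_{\zeta\to\infty}\zeta r(\zeta)$. Then $\nu\le C\|r\|_\infty$. We also replace the numbers $e_m^+-m/2$ by independent parameters $\theta_m$. Finally we set
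$$r=\varepsilon^3\hat r,\qquad\theta=\varepsilon^3\hat\theta,$$
and regard $\varepsilon,\hat r,\hat\theta$ as small parameters. On $U_b$ we write $M$ for $M^{J_b}$. There are three kinds of equations.

{\bf Case I}: $b=(m,n)\notin S$, $m\ge0$, and $b$ is not a handle vector. On $\partial U_b$ we have
$$|M_{bb}-D_b^0|\le3\nu|b|+N_0<|D_b^0|.$$
By Rouch\'e's theorem $M_{bb}$ has exactly one zero $t_b^*$ in $U_b$. It is simple and depends holomorphically on all variables. We require
$$\Phi_b:=M_{b0}(t_b^*)=0 .$$

{\bf Case II}: $b=(m,0)$ is a handle vector. Take the point of $U_b$ at which $\kappa_1=-m/2-\theta_m$. Put $k=(-m/2,\kappa_2)$ and $\lambda=\kappa^2+2Q$ there. We require
$$\Phi_b:=M_{00}+M_{b0}=0 .$$
By (e), at this point $\det M=M_{00}^2-M_{b0}^2$. So the equation implies $\det M=0$.

Extend $\Phi$ to $m<0$ by $\Phi_{Rb}=\Phi_b$. Let $h^0\in\mathcal T$ be the function $-2\cos2x-2\cos2y$.

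{\bf Lemma 2.} {\it The map $\varepsilon^{-2}\Phi$ is holomorphic with values in $\mathcal T$, including at $\varepsilon=0$, where it equals $h-h^0$.}

{\bf Proof.} In Case I we have $|\Phi_b-\varepsilon^2h_b|\le N_b$. In Case II there is the additional term $M_{00}=O(\varepsilon^2)$, and there are finitely many such $b$. By (\ref{N}), $\|\Phi\|=O(\varepsilon^2)$. Each coordinate of $\Phi$ is holomorphic, and a locally bounded map into a weighted $\ell^1$ space with holomorphic coordinates is holomorphic. So $\varepsilon^{-2}\Phi$ extends to $\varepsilon=0$.

Its value there involves only $h_b$ and the terms $j=1$ of (\ref{M}) made of two unit steps. For $b\notin S$ such a term occurs in $M_{b0}$ only if $b=2q$ with $|q|=1$. Then $D_q^0(t_b)=-1$, and the term equals $1$. In Case II,
$$\varepsilon^{-2}M_{00}\to-\frac2{1-4\kappa_1^2}-\frac2{1-4\kappa_2^2},$$
which vanishes on the circle $\kappa^2=1/2$. $\square$

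{\bf Case III}: the corner $U_0$. Near $t_0$ put
$$\kappa_1=\tfrac12+\tau+\tfrac\xi2,\qquad\kappa_2=\tfrac12-\tau+\tfrac\xi2 .$$
Equation (\ref{conic}) becomes $\xi+\xi^2/2+2\tau^2=c\varepsilon^2+2\alpha\varepsilon\tau(1+\xi)$. So $\tau$ is a local coordinate on the conic. For $\tau=\varepsilon s$, $|s|\le1$, we get
$$\xi=\varepsilon^2\eta+O(\varepsilon^3),\qquad\eta=-2s^2+2\alpha s+c .$$
We require that {\bf the Taylor coefficients of $s^0,s^1,s^2,s^3$ in $\varepsilon^{-6}\det M$ vanish}. For $\varepsilon\neq0$ this gives $\det M$ a zero of order at least $4$ in $U_0$.

{\bf Lemma 3.} {\it The function $\varepsilon^{-6}\det M$ is holomorphic in $s$ and in all other variables, including at $\varepsilon=0$. There it equals $-4P(s)$, where
\begin{equation}\label{P}
P=(2\alpha-4d)\,s\eta+(c+2+2w)\,\eta+(1-w^2)s^2+(1+w)^2-4d^2 .
\end{equation}}

{\bf Proof.} For the three nonzero vectors of $J_0$, the values of $D^0_b$ are $-2\tau-\xi$, $2\tau-\xi$ and $-2\xi$. The corrections (\ref{D}) are $O(\varepsilon^3)$.

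Each point of $J_0$ has two nearest neighbours outside $J_0$, and $D_q=2+O(\varepsilon)$ at both. No point outside $J_0$ is a nearest neighbour of two points of $J_0$. Hence the double sum in (\ref{M}) equals $-\varepsilon^2\delta_{bb'}+O(\varepsilon^3)$. Therefore $M=\varepsilon M_1+\varepsilon^2M_2+O(\varepsilon^3)$, where
$$M_1=\begin{pmatrix}0&1&1&0\\1&-2s&0&1\\1&0&2s&1\\0&1&1&0\end{pmatrix},\quad
M_2=\begin{pmatrix}-1&d&-d&w\\d&-1-\eta&w&-d\\-d&w&-1-\eta&d\\w&-d&d&-1-2\eta\end{pmatrix}.$$

The symmetric matrix $M_1$ annihilates $n_1=(1,0,0,-1)$ and $n_2=(s,1,-1,s)$. Together with the first two coordinate vectors, these form a basis of determinant $\pm1$. On those two coordinate vectors the form $M_1$ has determinant $-1$. Passing to this basis, we find
$$\det M=-\varepsilon^6\det(n_i^TM_2n_j)+O(\varepsilon^7).$$
With $L=1+w+\eta$,
$$(n_i^TM_2n_j)=\begin{pmatrix}-2L&2s\eta+4d\\2s\eta+4d&-2L-2s^2(L-2w)\end{pmatrix}.$$
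One quarter of its determinant is
$$L^2+s^2(1+2\eta-w^2)-4ds\eta-4d^2 .$$
Expanding $L^2$ and using $\eta+2s^2=2\alpha s+c$, we obtain (\ref{P}). $\square$

{\bf Proposition 1.} {\it For all small $\varepsilon,\hat r,\hat\theta$ the equations of Cases I--III have a solution
$$(\alpha,c,d,w,h)=(2,-4,1,1,h^0)+O(\varepsilon),$$
holomorphic in these parameters. If $\varepsilon,\hat\theta$ are real and $\hat r(\bar\zeta)=\overline{\hat r(\zeta)}$, then $\alpha,c$ and $V$ are real.}

{\bf Proof.} At $\varepsilon=0$ the system is $h=h^0$, $P\equiv0$, whatever $\hat r,\hat\theta$ are. The four quantities
$$2\alpha-4d,\qquad c+2+2w,\qquad 1-w^2,\qquad (1+w)^2-4d^2$$
vanish at $(\alpha,c,d,w)=(2,-4,1,1)$, and their differentials there are independent. At that point $\eta=-2s^2+4s-4$, so $s\eta,\eta,s^2,1$ form a basis of the cubic polynomials. Hence the derivative of the system with respect to the unknowns is invertible. The holomorphic implicit function theorem gives a locally unique solution.

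Now take real parameters, and replace $\alpha,c,V$ by their complex conjugates. By (d) and (a), with $t\mapsto\bar t$, the quantity $\Phi_{(m,-n)}$ for the new data is the conjugate of $\Phi_{(m,n)}$ for the old data. By (d) and (b), with $\tau\mapsto\bar\tau$, the Taylor coefficients of Case III are conjugated. So the conjugate data also solve the system. By uniqueness they coincide with the original data. $\square$

{\bf Remark.} The polynomial $P$ also vanishes at $(\alpha,c,d,w)=(0,0,0,-1)$. This root matches the expansion of $-2\Delta\log(1+\varepsilon\cos x+\varepsilon\cos y)$. Up to rotation, scaling and an additive constant, that is a double Moutard transform of a constant potential from \cite[Section 6]{TT}, and its curve is the circle. The other root $w=1$ of $1-w^2$ forces $\alpha\ne0$, and so makes the energy vary.

\vspace{1cm}

{\bf 4. The Curve lies in $W$. Proof of Theorem 1.}

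Fix a small real $\varepsilon\ne0$. Choose the height $\ell$ so small that $r=p-\zeta$ and $\theta_m=e_m^+-m/2$ are admissible in Proposition 1. We also take it so small that $\nu\le\delta/3$ on the whole cut $t$-plane, and that the cuts lie well inside the discs of the handle vectors and their images. Let $V,\alpha,c$ be the real solution.

Then (\ref{V}) holds. If $V$ were a sum of two functions of one variable, a product of two directional derivatives would annihilate it. Its Fourier support would then lie on two lines through the origin. But $v_{(1,0)},v_{(0,1)},v_{(1,1)}$ are nonzero. This proves item 3. Item 2 was checked in Section 2, and item 1 follows from the next two propositions.

{\bf Proposition 2.} {\it At every finite point of $\Gamma$ there is a Bloch function with quasimomentum and energy} (\ref{data}).

{\bf Proof.} On $X$ define $f(t)=M^{\{0\}}_{00}$. It is holomorphic, and $G$-invariant by (a) and (b). Elimination can be carried out in two steps, so near $\partial U_b$
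\begin{equation}\label{f}
f=\det M/K_b,
\end{equation}
where $K_b$ is the minor of $M$ obtained by deleting the row and column with index $0$. We claim that $f\equiv0$.

In Case I, formula (\ref{f}) reads $f=M_{00}-M_{0b}M_{b0}/M_{bb}$. The only zero of the denominator is cancelled by the equation $\Phi_b=0$. So $f$ extends holomorphically into $U_b$, and into its $G$-images. Only finitely many discs remain: those of Cases II and III and their images.

As $t\to\infty$ in $X$, we have $D_0\to0$, and $D_q\to\infty$ for each fixed $q\ne0$. By (\ref{N}) and dominated convergence, $f\to0$. By the maximum principle the same holds inside the discs. Thus $f$ is holomorphic on the Riemann sphere outside finitely many discs, and it vanishes at $\infty$.

Suppose $f\not\equiv0$. Shrink the remaining discs slightly, if necessary, so that $f$ has no zeros on their boundaries. Since $f$ has a zero and no poles outside them, the sum of the winding numbers of $f$ along their positively oriented boundaries is negative. We show that each of these numbers is nonnegative. By $G$-invariance it suffices to consider Cases II and III.

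In Case II, $\det M$ is holomorphic on $U_b$ outside one cut. By (e) its values on the two banks agree, so it is holomorphic on all of $U_b$. It vanishes at the end point $\kappa_1=-e_m^+$, because $\Phi_b=0$. By Rouch\'e's theorem, $K_b=M_{bb}$ has winding number $1$. So the winding number of $f$ is nonnegative.

In Case III, $\det M$ has at least four zeros in $U_0$, counted with multiplicity. On $\partial U_0$ the minor $K_0$ is close to the product of the three functions $D_q^0$, $q\in J_0\setminus\{0\}$, taken at $\varepsilon=0$. Its winding number is therefore $1+1+2=4$. Again the winding number of $f$ is nonnegative.

This contradiction proves $f\equiv0$. By (\ref{f}) and the symmetries, $\det M$ vanishes on the boundary of every disc, and hence inside it. So a Bloch function exists at every point, including the banks of the cuts. $\square$

The image of $\Gamma$ in the space of $(\mu_1,\mu_2,\lambda)$ has infinitely many double points, as a 1D spectral curve does at its closed gaps. We check that the eigenfunctions separate the branches.

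{\bf Proposition 3.} {\it There is a holomorphic map $\Gamma\setminus\{P_\pm\}\to W$ lifting $(\mu_1,\mu_2,\lambda)$. It is an embedding outside a finite set.}

{\bf Proof.} On $X$ the solution with $u_0=1$ is holomorphic. In each disc $K_b\not\equiv0$. So the kernel of $M$ is one-dimensional outside a finite set, and is spanned by a vector of cofactors. Cancelling common zeros gives a holomorphic map $P\mapsto[\psi_P]$. The resulting map to $W$ is proper, because $\lambda$ has poles at $P_\pm$. It is an immersion wherever $d\lambda\ne0$. It remains to show that it identifies only finitely many pairs of points.

Let $P\ne P'$ have the same $(\mu_1,\mu_2,\lambda)$. They have the same $E$, so $P'$ is obtained from $P$ by changing the sign of $Y$, of $\kappa_2$, or of both. The corresponding components of $k$ change sign modulo integers, and so belong to $\frac12\mathbb Z$. A compact part of $\Gamma\setminus\{P_\pm\}$ contains finitely many such points.

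Let $P$ be close to $P_\pm$. The condition $k_j\in\frac12\mathbb Z$ means that $D_b=D_0$ for a nonzero vector $b$ on the $j$-th axis. Since $|D_0|<\delta$, Lemma 1 shows that there is only one such $b$ and that $P$ lies in a disc where $b$ is resonant. Moreover $k(P')=k(P)+b$.

It suffices to prove that $|u_b|<|u_0|$ at all such points. Indeed, then the harmonic $e^{ik(P)\cdot z}$ has a larger coefficient than $e^{ik(P')\cdot z}$ in $\psi_P$, and a smaller one in $\psi_{P'}$. So the two functions are not proportional.

By (a) we need only consider the discs $U_b$. On $\partial U_b$ the functions $M_{b0}/M_{bb}$ and $M_{0b}/M_{bb}$ have modulus at most $1/2$ for small $\varepsilon$. If $b=(m,n)$ with $m\ge0$, the ratio $u_b/u_0=-M_{b0}/M_{bb}$ is holomorphic in $U_b$. So the bound holds inside.

There remain the discs $U_{-b}$ with $b=(m,0)$, $m>0$. By (b), the required ratio at the point $-t$ equals $-M_{0b}/M_{bb}$ at $t\in U_b$. At the point in question $k_1(t)=-m/2$, so (e) gives $M_{00}=M_{bb}$ and $M_{0b}=M_{b0}$. Then $\det M=0$ gives $M_{bb}^2=M_{b0}^2$. Since $|M_{b0}|\le|M_{bb}|/2$, all four entries vanish there. Hence this point is $t_b^*$, the function $M_{0b}/M_{bb}$ is holomorphic in $U_b$, and the bound holds again. $\square$

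Theorem 1 is proved.

\vspace{1cm}

{\bf 5. The Rational Curve. Proof of Theorem 2.}

Let $g=0$. Then $k=\kappa$, $\lambda=k^2$, $D_b=D_b^0$, and everything is holomorphic in $\varepsilon$ in a fixed disc. Put $|b|_1=|m|+|n|$.

The coefficient of $\varepsilon^j$ in $v$ is supported in $|b|_1\le j$. On $S$ this is clear from (\ref{ansatz}). Outside $S$ it follows by induction on $j$, since $\Phi_b=0$ expresses $v_b$ through products of at least two coefficients whose indices add up to $\pm b$ or $\pm Rb$.

Let $A_b$ be the coefficient of $\varepsilon^{|b|_1}$ in $v_b$. For $m,n\ge0$ we have $M_{b0}=O(\varepsilon^{|b|_1})$. Its leading coefficient is the part of (\ref{M}) in which all steps lie in the closed positive quadrant, with $v$ replaced by $A$.

{\bf The vectors $b=(m,0)$.} Put $A(x)=\sum_{m\ge1}A_{(m,0)}e^{imx}$. Let $\chi(x,\zeta)=1+\sum_{m\ge1}\chi_m(\zeta)e^{imx}$ be the formal solution of
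$$-\chi''-2i\zeta\chi'+A(x)\chi=0 .$$
The leading coefficient of $M_{b0}$ is $-m(2k_1+m)\chi_m(k_1)$. So our equations say that $\chi_m$ has no pole at $-m/2$ for $m\ge2$. They determine $A(x)$ recursively from $A_{(1,0)}=1$. Direct substitution shows that the solution is
$$A=2\varphi(1-\varphi),\qquad\chi=1-\frac{2\varphi}{2\zeta+1},\qquad\varphi=\frac{e^{ix}}{2+e^{ix}} .$$

{\bf The vectors $b=(m,1)$, $m\ge2$.} Parametrize the line $D_b=0$ by $k=\frac12(\sigma-m,\,-1-m\sigma)$. On it put
$$\gamma(\sigma,\varepsilon)=\varepsilon^{-m-1}M_{b0}(k,k^2).$$
By (b) and (c), $M_{b0}$ is unchanged under $k\mapsto-k-b$. So $\gamma$ is even in $\sigma$.

A monotone path from $0$ to $b$ has exactly one step that changes $n$. On our line $D_{(j,0)}=j(j+2k_1)$ and $D_{b-(j,0)}=j(j-2k_1-2m)$. Hence $\gamma(\sigma,0)$ is the coefficient of $e^{imx}$ in
$$\chi(x,k_1)\,\chi(x,-k_1-m)\sum_{j\ge0}A_{(j,1)}e^{ijx}.$$
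The product of the first two factors is
$$1+\frac{4\big((m-1)\varphi+\varphi^2\big)}{(m-1)^2-\sigma^2},\qquad (m-1)\varphi+\varphi^2=\sum_{l\ge1}(-1)^{l-1}(m-l)2^{-l}e^{ilx}.$$
With $B_j=(-1)^{j-1}2^jA_{(j,1)}$ we obtain
\begin{equation}\label{B}
\gamma(\sigma,0)=\frac{(-1)^{m-1}}{2^m}\Big(B_m-\frac4{(m-1)^2-\sigma^2}\sum_{j=1}^{m-1}jB_j\Big).
\end{equation}

The conic meets the line at the roots $\sigma_\pm(\varepsilon)$ of
$$(m^2+1)(1+\sigma^2)-\alpha\varepsilon\big((1-m^2)\sigma^2-4m\sigma+m^2-1\big)=2+4c\varepsilon^2 .$$
Here $\sigma_+$ corresponds to $t_b$, and $\sigma_-$ to $t_b'$. We have
\begin{equation}\label{sigma}
\sigma_\pm(0)^2=\frac{1-m^2}{1+m^2}<0,\qquad\sigma_++\sigma_-=-\frac{8m\varepsilon}{m^2+1}+O(\varepsilon^2).
\end{equation}

Since $\gamma(\sigma_+(0),0)=0$ and $B_1=2$, formula (\ref{B}) shows by induction that all $B_m$ are positive. So no $v_{(m,1)}$ vanishes identically in $\varepsilon$. Outside a countable set of $\varepsilon$ they are all nonzero, and the Fourier support of $V$ is not contained in finitely many lines through the origin. This proves item 1.

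The zeros of $M_{bb}$ in the discs around $t_b$ and $t_b'$ lie within $O(\varepsilon^2)$ of these points. So $\Phi_b=0$ gives $\gamma(\sigma_+,\varepsilon)=O(\varepsilon^2)$. At the zero near $t_b'$, the value of $\varepsilon^{-m-1}M_{b0}$ is
$$\gamma(-\sigma_-,\varepsilon)+O(\varepsilon^2)=-(\sigma_++\sigma_-)\,\partial_\sigma\gamma(\sigma_+(0),0)+O(\varepsilon^2).$$
By (\ref{B}) and (\ref{sigma}), the coefficient of $\varepsilon$ here is nonzero. Hence, outside a countable set of $\varepsilon$, the ratio $u_b/u_0=-M_{b0}/M_{bb}$ has a pole near $t_b'$ for every $m\ge2$. These poles lie in disjoint discs. This proves item 2. $\square$

Thus the theorem of \cite{FKT} does not extend from the whole Bloch-Floquet surface to curves in it. One narrower question is not decided here. {\bf Must a real periodic potential be separable if it has a curve of nonconstant energy on which $\psi$ is a Baker-Akhiezer function?}

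\begin{thebibliography}{99}

\bibitem{M} S.V. Manakov, Uspekhi Mat. Nauk 31:5 (1976), 245--246.

\bibitem{DKN} B.A. Dubrovin, I.M. Krichever, S.P. Novikov, The Schr\"odinger equation in a periodic field and Riemann surfaces, Dokl. Akad. Nauk SSSR 229 (1976), 15--18.

\bibitem{VN} A.P. Veselov, S.P. Novikov, Finite-gap two-dimensional Schr\"odinger operators. Potential operators, Dokl. Akad. Nauk SSSR 279 (1984), 784--788.

\bibitem{TT} I.A. Taimanov, S.P. Tsarev, Two-dimensional rational solitons and their blow-up via the Moutard transformation, arXiv:0801.3225.

\bibitem{IKN} A. Ilina, I. Krichever, N. Nekrasov, Two-dimensional periodic Schr\"odinger operators integrable at energy eigenlevel, arXiv:1903.01778.

\bibitem{FKT} J. Feldman, H. Kn\"orrer, E. Trubowitz, There is no two dimensional analogue of Lam\'e's equation, Math. Ann. 294 (1992), 295--324.

\bibitem{GMN1} P. Grinevich, A. Mironov, S. Novikov, New reductions and nonlinear systems for 2D Schr\"odinger operators, arXiv:1001.4300.

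\bibitem{GMN2} P. Grinevich, A. Mironov, S. Novikov, 2D Schr\"odinger operator, (2+1) systems and new reductions. The 2D Burgers hierarchy and inverse problem data, Russian Math. Surveys 65:3 (2010); arXiv:1005.0612.

\bibitem{GMN3} P. Grinevich, A. Mironov, S. Novikov, On the ground level of purely magnetic algebro-geometric 2D Pauli operator (spin 1/2), arXiv:1004.1157.

\bibitem{K} I.M. Krichever, Spectral theory of two-dimensional periodic operators and its applications, Russian Math. Surveys 44:2 (1989), 145--225.

\bibitem{FKT2} J. Feldman, H. Kn\"orrer, E. Trubowitz, Riemann Surfaces of Infinite Genus, CRM Monograph Series 20, AMS, 2003.

\bibitem{G} M.G. Gasymov, Spectral analysis of a class of second-order non-self-adjoint differential operators, Funct. Anal. Appl. 14 (1980), 11--15.

\bibitem{P} J. P\"oschel, Hill's potentials in weighted Sobolev spaces and their spectral gaps, Math. Ann. 349 (2011), 433--458.

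\bibitem{MO} V.A. Marchenko, I.V. Ostrovskii, A characterization of the spectrum of Hill's operator, Mat. Sbornik 97 (1975), 540--606.

\end{thebibliography}

\end{document}
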